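\documentclass[aps,prd,twocolumn,nofootinbib]{revtex4-1}

\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\PV}{\,\mathrm{P}\!\!\int}
\newcommand{\Dd}{D^\dagger}

\begin{document}

\title{Gravitational gyrotropy at all frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Helfer found that a chiral density of fermions turns the polarization of a
gravitational wave in the high-frequency limit. I derive the rotation at every
frequency, to first order in Newton's constant, for matter made of scalar, spin
one-half and gauge fields interacting with any strength. It is the sum of a
helicity term, to which gauge bosons contribute along with fermions, and a
dispersion integral over the difference $\sigma_+-\sigma_-$ of the absorption
cross-sections for the two circular polarizations. This difference obeys the sum
rule $\int(\sigma_+-\sigma_-)\,d\omega/\omega=8\pi^2GL$, where $L$ is the
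null-plane (Jaffe--Manohar) orbital angular momentum of the constituents.
It follows that an isotropic bound body with net helicity must be circularly
dichroic, and that its gyrotropy vanishes at low frequency. For the electron the
order-$\alpha$ correction is found in closed form. At high frequency it
multiplies the rotation by $1+(\alpha/2\pi)[3\ln(2\omega/m)-5]$. The
lowest-order rotation by a chiral column density $N_5$ is $\pi GN_5$, half the
value first reported.
\end{abstract}

\maketitle

\section{Introduction}

The rotatory power of an optical medium depends on frequency, and this dependence
carries most of what the effect can tell us about the medium. For gravitational
waves, Helfer~\cite{Helfer} showed that ordinary general relativity predicts a
rotation, or \emph{gyrotropy}, proportional to the chiral column density
$N_5=\int j^5_\mu\,d\gamma^\mu$ of spin one-half particles along the ray
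$\gamma$. His argument treats the Fermi field classically and lets the frequency
exceed every other scale. It leaves open what happens when the matter has time to
respond, and what becomes of the effect under radiative corrections.

I give here a formula covering all frequencies. Let a plane wave of frequency
$\omega$ fall normally on a screen containing $N$ independent copies per unit area
of some stationary system, which might be an electron, a nucleon or a macroscopic
body. Relative to parallel transport, the polarization turns in the right-handed
sense about the direction of propagation through
\begin{equation}\label{chi}
  \chi(\omega)=-2\pi GN\,S(\omega)\,,
\end{equation}
where
\begin{equation}\label{main}
  S(\omega)=\Sigma+\frac{1}{8\pi^2G}\PV_0^\infty
  \frac{\sigma_+(\nu)-\sigma_-(\nu)}{\nu^2-\omega^2}\,\nu\,d\nu\,.
\end{equation}
Here $\sigma_\pm$ are the system's net absorption cross-sections for waves of
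helicity $\pm2$, and $\Sigma$ is the sum of its constituents' spins along the ray,
measured on a wave front. Explicitly,
\begin{equation}\label{Sigma}
  \Sigma=-\tfrac12Q_5-Q_{\rm g}\,,
\end{equation}
where $Q_5$ and $Q_{\rm g}$ count the right- minus left-handed fermions and gauge
bosons crossing the front. The column densities are $N_5=NQ_5$ and
$N_{\rm g}=NQ_{\rm g}$.

The two terms in eq.~(\ref{main}) are tied together by a sum rule. If $J$ is the
system's total intrinsic angular momentum along the ray, then
\begin{equation}\label{sumrule}
  \int_0^\infty\bigl[\sigma_+(\nu)-\sigma_-(\nu)\bigr]\frac{d\nu}{\nu}
  =8\pi^2G\,(J-\Sigma)\,.
\end{equation}
The difference $L=J-\Sigma$ is the canonical orbital angular momentum in the
decomposition of Jaffe and Manohar~\cite{JM}. No expansion in multipoles,
internal velocities or matter couplings enters these formulas.

They imply that $S$ passes from $J$ at low frequency to $\Sigma$ at high frequency,
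where
\begin{equation}\label{high}
  \chi=\pi GN_5+2\pi GN_{\rm g}\,.
\end{equation}
The first term is Helfer's effect, with a corrected coefficient. An isotropic
body has $J=0$ whatever its chirality. It therefore loses its gyrotropy at low
frequency, and if $\Sigma\neq0$ it must absorb the two polarizations unequally.

For electrons of mass $m$ at rest, I evaluate eq.~(\ref{main}) to first order in
the fine-structure constant $\alpha$. The result, eqs.~(\ref{Se}) and (\ref{B}),
has the limiting forms
\begin{equation}\label{elimits}
  \frac{\chi}{\pi GN_5}\simeq
  \begin{cases}
   1+\dfrac{5\alpha}{6\pi}\dfrac{\omega^2}{m^2}\,,&\omega\ll m\,,\\[2ex]
   1+\dfrac{\alpha}{2\pi}\Bigl(3\ln\dfrac{2\omega}{m}-5\Bigr)\,,&\omega\gg m\,,
  \end{cases}
\end{equation}
with $N_5$ computed for free electrons. So the rotation has no finite
high-frequency limit at this order. The logarithm is the helicity of the photons
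that the wave resolves in the electron's field.

\subsection{Relation to earlier work}

Ma\~nes and Valle~\cite{MV} computed the parity-odd gravitational response of an
ideal Weyl gas, and Sadofyev and Sen~\cite{SS} derived the resulting dispersion
relation. The latter authors also suggested that electromagnetic helicity should
be included. Kamada, Kume and Yamada~\cite{KKY} studied the higher-derivative
Chern--Simons term induced by a time-dependent chemical potential. Rotations have
also been found for a magnetized collisionless plasma~\cite{SBM}, and from the spin
tensor of dark matter in a theory with torsion~\cite{DM}. Each of these
calculations concerns a particular model of the medium.

Equation~(\ref{sumrule}) is a gravitational counterpart of the
Gerasimov--Drell--Hearn rule~\cite{GDH}, and of the orbital sum rule for x-ray
dichroism~\cite{Thole}. It is distinct from the question of how gravitons
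contribute to the electromagnetic rule~\cite{Goldberg}. A helicity-even sum rule
for gravitational waves, with weight $\nu^{-2}$, was recently proved by
Mohsenvand~\cite{Mohsenvand}.

The method owes much to other subjects. Dothan, Gell-Mann and Ne'eman~\cite{DGN}
noticed that the time derivatives of quadrupole moments close, under commutation,
on orbital angular momentum. Strain generators underlie the relation between Hall
viscosity and orbital spin, and the Kubo formulas for it~\cite{BGR}. The closest
precedent for eq.~(\ref{sumrule}) is the sum rule of Golkar, Nguyen and
Son~\cite{GNS} for quantum Hall fluids; see also ref.~\cite{Nardin}. Liu and
Long~\cite{LL} found helicity in the commutators of superrotations at null
infinity. Finally, that only $J$ survives at low frequency is what one expects
from low-energy theorems for graviton scattering~\cite{GJ}.

What I add is the law (\ref{main}) joining the two limits for relativistic
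interacting matter in four dimensions, the sum rule (\ref{sumrule}), and the
radiative correction.

\subsection{The idea of the argument}

A wave of finite frequency strains different parts of a body differently at a
given time. But it strains all points of a \emph{wave front} equally. If we evolve
the matter from one front to the next, the entire effect of the wave is a
homogeneous shear of the two transverse directions.

The generators of these shears move the constituents without acting on their
spins, so their commutator is the orbital angular momentum $L$. This gives the sum
rule. On the other hand, two shears performed in opposite orders differ by a
rotation, and a rotation of the frame does act on spins. For this reason the stress
contains a contact term proportional to $J$. At high frequency the commutator
cancels the orbital part of the contact term, leaving $\Sigma$.

\subsection{Hypotheses}\label{hyp}

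Equations (\ref{chi})--(\ref{sumrule}) are derived to first order in $G$ and in
the wave amplitude, under the following assumptions.

(a) The matter consists of minimally coupled scalar, spin one-half and Yang--Mills
fields, with any masses, potentials and Yukawa couplings. It is quantized
canonically on null planes in the standard way~\cite{LF}: in light-cone gauge,
with antisymmetric boundary conditions along the null generators and without zero
modes. Any cutoffs are placed in the Hamiltonian, and respect the kinematical
Poincar\'e symmetries of the null plane.

(b) The internal state is stationary and axisymmetric about the ray. The internal
shear generator $D$ defined below has $\langle\Dd D\rangle$ and
$\langle D\Dd\rangle$ finite.

(c) For the sum rule and the low-frequency limit only, $D$ has no zero-frequency
part in this state. Section~\ref{stationary} shows that this holds for bodies of
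finite size, and for an isolated level of spin zero or one-half.

The formulas hold at each value of the cutoffs. I remove the cutoffs explicitly
for the electron at one loop, and make no nonperturbative claim about their
removal in general.

\subsection{Organization}

Section II finds the Hamiltonian and stress of matter in a plane wave. Section III
inserts these in Einstein's equation and derives eqs.~(\ref{chi})--(\ref{high}).
Section IV treats the electron. Section V derives the high-frequency law again, for
classical fields on an arbitrary curved background and without the null-plane
formalism. Section VI is a discussion. The spinor algebra is in Appendix A, and
some integrals are in Appendix B.

\emph{Conventions.} The signature is $+---$, and $\hbar=c=1$. Greek indices refer
to space--time, and $a,b,c\in\{1,2\}$ are Euclidean transverse indices. The wave
moves along $+z$. I put $u=t-z$ and $v=(t+z)/2$, so that $l_\mu=\nabla_\mu u$
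corresponds to the vector $\partial_v$. A dot over a symbol is a $u$-derivative.
The chiral current is $j_5^\mu=\bar\psi\gamma^\mu\gamma_5\psi$, with $\gamma_5=+1$
on massless particles of positive helicity. Products of fields include sums over
internal indices. In final formulas, $J$, $L$ and $\Sigma$ denote expectation
values.

\section{Matter in a plane wave}

In this section the metric is prescribed, and its amplitude need not be small.

\subsection{Geometry}

Let $E(u)$ be a real $2\times2$ matrix of unit determinant, and consider
\begin{equation}
  ds^2=2\,du\,dv-|E(u)\,dx|^2\,.
\end{equation}
With $X=Ex$ and $K=\dot EE^{-1}$, this is
\begin{equation}\label{metric}
  ds^2=2\,du\,dv-|dX-KX\,du|^2\,.
\end{equation}
The volume element is $du\,dv\,d^2X$, and an adapted frame is
\begin{equation}\label{frame}
  e_u=\partial_u+K_{ab}X_b\partial_a\,,\quad e_v=\partial_v\,,\quad
  e_a=\partial_a\,,
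\end{equation}
where $\partial_a=\partial/\partial X_a$. Its only nonzero commutator is
$[e_u,e_a]=-K_{ba}e_b$. Write
\begin{equation}
  K=\begin{bmatrix}\kappa_1&\kappa_2-\Omega\\
     \kappa_2+\Omega&-\kappa_1\end{bmatrix},\qquad
  \kappa=\kappa_1-i\kappa_2\,.
\end{equation}
A $u$-dependent rotation of $E$ sets $\Omega=0$ without changing the metric, but we
shall need $\Omega$ when we vary $E$. For a weak wave, $E^{\rm T}E=1+(h_{ab})$ and
\begin{equation}
  \kappa=\tfrac12\dot h\,,\qquad h\equiv h_{11}-ih_{12}\,.
\end{equation}
A wave $h\propto e^{-i\omega u}$ has helicity $+2$ for $\omega>0$ and $-2$ for
$\omega<0$. Rotating any wave through $\chi$ multiplies $h$ by $e^{-2i\chi}$.

\subsection{The Hamiltonian}

Refer all fields to the frame (\ref{frame}), take the scalars $\phi$ real, and
impose $A(e_v)=0$. When $K=0$, the terms of the Lagrangian containing
$u$-derivatives are
\begin{equation}\label{kinetic}
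  \partial_v\phi\,\dot\phi+\partial_vA_a\,\dot A_a
  +\tfrac i2\bigl(\bar\psi\gamma^u\dot\psi-\dot{\bar\psi}\gamma^u\psi\bigr)\,,
\end{equation}
where $\gamma^u=\gamma^0-\gamma^3$. They fix the canonical structure. The component
$A(e_u)$ and the half of $\psi$ annihilated by $\gamma^u$ are absent from
(\ref{kinetic}), and are eliminated by constraints.

A nonzero $K$ changes the Lagrangian in just three ways, each linear in $K$.
First, $\partial_u$ becomes $e_u$ in (\ref{kinetic}). Second, in the Yang--Mills
Lagrangian
\begin{equation}\label{YM}
  F_{va}F_{ua}+\tfrac12F_{uv}^2-\tfrac12F_{12}^2\,,
\end{equation}
the frame commutator adds $K_{ba}A_b$ to $F_{ua}$. The resulting term is
$K_{ba}A_b\,\partial_vA_a$. For symmetric $K$ it equals
$\frac12\partial_v(K_{ab}A_aA_b)$, which integrates to zero because
$A_a|_{v=+\infty}=-A_a|_{v=-\infty}$. Third, the fermions couple to the spin
connection, and by Appendix A this term also vanishes for symmetric $K$.

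None of these changes involves the constrained fields, so the constraints keep
their flat form. For symmetric $K$ only the first change remains. It subtracts from
the Lagrangian the canonical generator of the linear flow $KX$, acting on each frame
component as on a scalar. To find the coefficient of $\Omega$ we may, by linearity,
set $\kappa=0$. Then (\ref{metric}) is flat space with rotating coordinates and
frame, so that coefficient is the full rotation generator $J$. The action is
therefore exactly
\begin{equation}\label{action}
  I=I_0-\int du\,\bigl(\kappa_1D_1+\kappa_2D_2+\Omega J\bigr)\,,
\end{equation}
where $I_0$ is the flat null-plane action, with Hamiltonian $H$, and $D_1$, $D_2$
generate the two shears. When there are cutoffs in $H$, eq.~(\ref{action}) defines
the coupling to the wave.

Put $D=D_1+iD_2$. In Fock space $D$ is a sum of one-particle operators. On a
quantum with transverse position $Z=X_1+iX_2$ and momentum $k=k_1+ik_2$ it is
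\begin{equation}\label{D}
  D=Zk=2ik\frac{\partial}{\partial\bar k}\,,\qquad
  \Dd=2i\bar k\frac{\partial}{\partial k}\,,
\end{equation}
and it leaves the spin and longitudinal momentum alone. The orbital angular
momentum is $L=k\partial_k-\bar k\partial_{\bar k}$. Hence
\begin{equation}\label{algebra}
  [\Dd,D]=4L\,,
\end{equation}
independently of $H$. The remainder $\Sigma=J-L$ rotates the frame components:
\begin{equation}\label{spin}
  \Sigma=\int dv\,d^2X\,\bigl(-\tfrac12\,l\cdot j_5
    +A_1\partial_vA_2-A_2\partial_vA_1\bigr)\,.
\end{equation}
The fermionic term is derived in Appendix A, and the gauge term can be read from
$K_{ba}A_b\,\partial_vA_a$. This is eq.~(\ref{Sigma}). The minus signs there arise
because a right-handed quantum meeting the wave head-on has its spin along $-z$.

\subsection{The stress}

The source for $h$ is $\tau=\frac12(T_{11}-T_{22})-iT_{12}$. We need its integral
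over a wave front,
\begin{equation}
  \Theta(u)=\int\tau\,dv\,d^2X\,.
\end{equation}
Start from $\Omega=0$ and take $\delta E=\epsilon E$, with $\epsilon(u)$ symmetric,
trace-free and compactly supported. Write $\epsilon_1=\epsilon_{11}$ and
$\epsilon_2=\epsilon_{12}$. By the definition of the stress--energy,
\begin{equation}
  \delta I=\int du\,dv\,d^2X\,
   \bigl[\epsilon_1(T_{11}-T_{22})+2\epsilon_2T_{12}\bigr]\,.
\end{equation}
On shell it does not matter whether the fields are held fixed as functions of $x$
or of $X$, so we may also compute $\delta I$ from eq.~(\ref{action}). Since
$\delta K=\dot\epsilon+[\epsilon,K]$,
\begin{equation}
  \delta\kappa_a=\dot\epsilon_a\,,\qquad
  \delta\Omega=2(\epsilon_2\kappa_1-\epsilon_1\kappa_2)\,.
\end{equation}
Integrating by parts and comparing the two expressions gives
\begin{equation}\label{virial}
  \Theta=\tfrac12\dot D^\dagger+i\kappa J\,.
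\end{equation}
The Hamiltonian in the wave is $H+\frac12(\kappa D+\bar\kappa\Dd)$. Using it and
eq.~(\ref{algebra}) to evaluate $\dot D^\dagger$, we get the equivalent form
\begin{equation}\label{virial2}
  \Theta=\tfrac i2[H,\Dd]+i\kappa\Sigma\,.
\end{equation}

\subsection{The center of mass}

On a null plane the transverse center of mass separates exactly, as in Galilean
mechanics~\cite{LF}. Let $P_v=\int T_{vv}\,dv\,d^2X$. The position
$P_v^{-1}\int X_aT_{vv}\,dv\,d^2X$ is conjugate to the total momentum $P_a$, and
\begin{equation}
  H=\frac{P_aP_a+M^2}{2P_v}\,,
\end{equation}
where the mass operator $M$ commutes with both.

A linear map of the transverse plane acts on this canonical pair as it does on the
position and momentum of one quantum. So each of $D$ and $L$ is the corresponding
center-of-mass operator plus an internal operator commuting with the pair. The
internal parts satisfy eq.~(\ref{algebra}) by themselves, and are given by
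eq.~(\ref{D}) in terms of relative momenta.

By eq.~(\ref{virial2}), the center of mass contributes $(P_1-iP_2)^2/2P_v$ to
$\Theta$. I take $P_a=0$, a condition preserved by the equation of motion
$\dot P_a=-K_{ba}P_b$. The system is then spread uniformly over the front, as a
member of the screen should be. Equations (\ref{virial}) and (\ref{virial2}) now
hold with $D$, $L$ and $J$ standing for the internal operators, and they have this
meaning from here on.

\section{The transmitted wave}

\subsection{Einstein's equation}

The screen curves space--time at the same order in $G$ as the effect we want, so we
must check that this curvature causes no rotation at finite frequency.

The mean stress--energy of the unperturbed screen is invariant under transverse
translations and rotations. Its linear response to the wave has spin-weight $\pm2$,
and so affects only the trace-free transverse part of the metric. Thus
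\begin{equation}\label{screen}
  ds^2=2U\,du\,dv-W(\delta_{ab}+h_{ab})\,dx^adx^b\,,
\end{equation}
where $U$, $W$ and $h_{ab}$ depend on $(u,v)$, and $U,W=1+O(G)$. The background
vectors $W^{-1/2}\partial/\partial x^a$ are parallel along the rays. The phase of
$h$ therefore measures the polarization against parallel transport.

For any such metric, with transverse part $\gamma$, the mixed transverse Ricci
tensor is proportional to the divergence of $\gamma^{-1}d\gamma$. Its trace-free
part gives the usual equation $\Box h=16\pi G\tau$, with $\Box$ the scalar wave
operator of the background. Equivalently,
\begin{equation}\label{wave}
  (\partial_u\partial_v-V)(W^{1/2}h)=8\pi G\,UW^{1/2}\tau\,,
\end{equation}
where $V=W^{-1/2}\partial_u\partial_vW^{1/2}$. No assumption about the frequency has
been made. The $uv$ component of the background equation gives $V=4\pi GT_{uv}$ to
first order, so $\int V\,dv=4\pi GN\langle H\rangle$.

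Outside the screen, $W^{1/2}h$ is a function of $u$ plus a function of $v$, the
latter being the reflected wave. Let $h(u)$ be the incident profile and
$h+\Delta h$ the transmitted one. Integrating eq.~(\ref{wave}) across the screen at
fixed $u$, we find to first order in $G$
\begin{equation}\label{jump}
  \frac{d}{du}\Delta h=8\pi GN\langle\Theta\rangle+4\pi GN\langle H\rangle\,h\,.
\end{equation}
The last term has a real coefficient, so it does not mix $h_{11}$ with $h_{12}$. It
is the ordinary refraction of gravitational waves by mass~\cite{Peters}.

\subsection{The response of the matter}

Let $D(u)$ evolve with $H$ alone, and define
\begin{equation}
  C(u,u')=\tfrac14\bigl\langle[\Dd(u),D(u')]\bigr\rangle\,.
\end{equation}
Equation~(\ref{algebra}) says that $C(u,u)=\langle L(u)\rangle$. By axisymmetry
$\langle\Dd\rangle$ and $\langle[\Dd(u),\Dd(u')]\rangle$ vanish. First-order
perturbation theory in $\frac14(\dot hD+\dot{\bar h}\Dd)$ then gives
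\begin{equation}
  \delta\langle\Dd(u)\rangle=-i\int_{-\infty}^uC(u,u')\,\dot h(u')\,du'\,.
\end{equation}
Substitute this in eqs.~(\ref{virial}) and (\ref{jump}). Since $J$ is conserved at
zeroth order, one integration yields
\begin{eqnarray}\label{kernel}
  \Delta h(u)&=&4\pi iGN\Bigl[Jh(u)
    -\int_{-\infty}^uC(u,u')\,\dot h(u')\,du'\Bigr]\nonumber\\
  &&+\,4\pi GN\langle H\rangle\int_{-\infty}^uh(u')\,du'\,.
\end{eqnarray}
This holds for any profile, and stationarity has not yet been used.

\subsection{Stationary systems}\label{stationary}

Under hypothesis (b), both $\langle\Dd(u)D(u')\rangle$ and
$\langle D(u')\Dd(u)\rangle$ are continuous positive-definite functions of $u-u'$.
Each is the Fourier transform of a finite positive measure. Hence
\begin{equation}\label{mu}
  C(u,u')=\int e^{-i\nu(u-u')}d\mu(\nu)\,,\qquad\int d\mu=L\,,
\end{equation}
for a finite real measure $\mu$.

Take $h=e^{-i\omega u}$, switched on adiabatically. By eq.~(\ref{kernel}) the
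transmission coefficient is
\begin{equation}\label{t}
  t(\omega)=1+4\pi iGN\left[J+\frac{\langle H\rangle}{\omega}
   +\int\frac{\omega\,d\mu(\nu)}{\nu-\omega-i0}\right].
\end{equation}
The fraction of the flux removed is $1-|t|^2=8\pi^2GN\omega\,d\mu/d\omega$. The
reflected flux is $O(G^2)$, so this fraction is $N$ times the net absorption
cross-section. Recalling that the sign of $\omega$ labels the helicity, we have for
$\nu>0$
\begin{equation}\label{sigma}
  \sigma_\pm(\nu)=\pm8\pi^2G\,\nu\,\mu'(\pm\nu)\,,
\end{equation}
where $\mu'$ is the density of $\mu$, with delta functions for discrete lines.

A linearly polarized wave is proportional to $e^{-i\omega u}+e^{i\omega u}$. After
transmission, the axis of its polarization ellipse has been turned through $\chi$,
where $-2\chi$ is the mean of the phases of $t(\omega)$ and $t(-\omega)$. The
refraction term cancels in this mean, and we obtain eq.~(\ref{chi}) with
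\begin{eqnarray}
  S(\omega)&=&J+\omega^2\PV\frac{d\mu(\nu)}{\nu^2-\omega^2}\label{Ssub}\\
   &=&\Sigma+\PV\frac{\nu^2\,d\mu(\nu)}{\nu^2-\omega^2}\,.\label{Sunsub}
\end{eqnarray}
The second line uses $\int d\mu=L$. With eq.~(\ref{sigma}), it is the main formula
(\ref{main}). Likewise eqs.~(\ref{mu}) and (\ref{sigma}) give
\begin{equation}
  \int_0^\infty(\sigma_+-\sigma_-)\frac{d\nu}{\nu}
   =8\pi^2G\bigl[L-\mu(\{0\})\bigr]\,.
\end{equation}
Hypothesis (c) is the statement $\mu(\{0\})=0$, and with it we have the sum rule
(\ref{sumrule}).

There are two simple sufficient conditions for (c). First, $D$ changes $J$ by two
units. It therefore has no matrix elements within an isolated level of spin zero or
one-half. Second, let
\begin{equation}
  Y=\int Z^2\,T_{vv}\,dv\,d^2X
\end{equation}
be the quadrupole moment about the center of mass. Equations (\ref{metric}) and
(\ref{action}) identify $D$ with $\int Z(T^1{}_v+iT^2{}_v)\,dv\,d^2X$, so local
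conservation of stress--energy gives $\dot Y=2D$. Suppose the body has finite size,
in the sense that $\langle Y^\dagger Y\rangle$ and $\langle YY^\dagger\rangle$ are
finite. Then $\mu$ is $\nu^2$ times a finite measure, and has no weight at zero.

\subsection{The two limits}

A principal value need not have pointwise limits if the spectrum is irregular, so
it is best to state the limits for pulses. Let $h(u)=p(\lambda u)$, with $p$ smooth
and compactly supported, and hold $\xi=\lambda u$ fixed. The integral in square
brackets in eq.~(\ref{kernel}) is
\begin{equation}
  \int d\mu(\nu)\int_0^\infty e^{-i\nu s/\lambda}\,p'(\xi-s)\,ds\,.
\end{equation}
The inner integral is bounded by $\int|p'|$, so dominated convergence applies.

As $\lambda\to\infty$ the inner integral tends to $p(\xi)$, and the bracket tends to
$(J-L)h=\Sigma h$. A short pulse is thus rotated through $-2\pi GN\Sigma$, which is
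eq.~(\ref{high}).

As $\lambda\to0$ the inner integral tends to zero for each $\nu\ne0$, by the
Riemann--Lebesgue lemma. Under (c) the bracket tends to $Jh$, and a long pulse is
rotated through $-2\pi GNJ$. This limit is taken after the expansion in $G$, which
requires frequencies large compared with $GN\langle H\rangle$.

\subsection{Consequences}

A free particle has no internal motion, so $D=0$ and $S=\Sigma=J$ at every
frequency. This explains why the high-frequency law can agree with calculations
for an ideal gas at frequencies far below the particle energies~\cite{MV}. The
agreement depends on the absence of interactions.

For a simple interacting example, bind two constituents by an isotropic harmonic
force of frequency $\nu_0$. Then $D=\dot Y/2$ contains only the frequencies
$\pm2\nu_0$, and eq.~(\ref{Sunsub}) gives
\begin{equation}
  S(\omega)=\Sigma+\frac{4\nu_0^2\,L}{4\nu_0^2-\omega^2}\,.
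\end{equation}
Even spinless constituents rotate the polarization, and their contribution changes
sign at the resonance.

Now take a body satisfying (c) whose state is isotropic in its rest frame. Then
$J=0$, and eqs.~(\ref{Sigma}) and (\ref{sumrule}) give
\begin{equation}\label{iso}
  \int_0^\infty(\sigma_+-\sigma_-)\frac{d\nu}{\nu}
    =4\pi^2G\,(Q_5+2Q_{\rm g})\,.
\end{equation}
The integrated circular dichroism is fixed by the body's net helicity, whatever
the forces that hold it together. Its dispersion integral cancels the rotation
(\ref{high}) exactly at low frequency.

\section{The electron}

\subsection{Cross-sections}

Take an electron at rest with $J=+\frac12$. To first order in the charge $e$, its
state has an electron--photon component. Let the photon carry a fraction $y=1-x$
of $P_v$, let $k$ be the complex relative transverse momentum, and put
\begin{equation}
  R=|k|^2+m^2y^2\,.
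\end{equation}
The nonzero wave functions are given in eqs.~(21) and (22) of ref.~\cite{BHMS}. For
a massless photon and the measure $dy\,d^2k/16\pi^3$ they are, up to signs,
\begin{equation}\label{psi}
  (\psi_1,\psi_2,\psi_3)=\frac{\sqrt2\,e}{\sqrt y\,R}\,
    \bigl(\bar k,\;xk,\;my^2\bigr)\,.
\end{equation}
The electron and photon spins are respectively $(\frac12,1)$, $(\frac12,-1)$ and
$(-\frac12,1)$.

The internal operators $D$ and $\Dd$ annihilate the one-particle component. Acting
on the electron they therefore give states of order $e$, whose spectral weights can
be computed with the free Hamiltonian. A two-particle state has excitation
frequency $\nu=R/(2mxy)$. At fixed $y$ we have $d^2k=\pi R\,d\nu/\nu$, so
eq.~(\ref{sigma}) becomes
\begin{equation}
  \sigma_+=\frac G8\int dy\,R\sum_i|D\psi_i|^2\,,
\end{equation}
with $\Dd$ replacing $D$ for $\sigma_-$.

Put $r=m^2y^2/R$, which lies in $(0,1)$. From eq.~(\ref{D}),
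\begin{eqnarray}
  |D(\bar k/R)|^2=|\Dd(k/R)|^2&=&4r^2(1-r)/R\,,\nonumber\\
  |\Dd(\bar k/R)|^2=|D(k/R)|^2&=&4(1-r)^3/R\,,\nonumber\\
  |D(1/R)|^2=|\Dd(1/R)|^2&=&4(1-r)^2/R^2\,.\quad
\end{eqnarray}
Hence
\begin{eqnarray}\label{sigpm}
  \sigma_+&=&Ge^2\!\int\!\frac{dy}{y}(1-r)
    \bigl[r^2+x^2(1-r)^2+y^2r(1-r)\bigr],\nonumber\\
  \sigma_-&=&Ge^2\!\int\!\frac{dy}{y}(1-r)
    \bigl[(1-r)^2+x^2r^2+y^2r(1-r)\bigr].\nonumber\\
\end{eqnarray}
With $w=2\nu/m$, the variables are related by
\begin{equation}
  x=(1+wr)^{-1}\,,\qquad y=wrx\,,\qquad dy=wx^2\,dr\,.
\end{equation}

These formulas provide a check on the coupling to the wave and its normalization.
They should describe the conversion of a graviton to a photon on an electron, with
$r=\sin^2(\theta/2)$ and $\theta$ the laboratory scattering angle. Their mean
corresponds to
\begin{equation}
  \frac{d\sigma}{d\cos\theta}=\pi G\alpha\,x^2\cot^2\frac\theta2\,
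   \Bigl(x+\frac1x-\sin^2\theta\Bigr)\,.
\end{equation}
This is the Klein--Nishina cross-section multiplied by
$(Gm^2/\alpha)\cot^2(\theta/2)$, the factorized form known from covariant Feynman
diagrams~\cite{photo}.

Each of $\sigma_\pm$ has the logarithmic forward divergence of an unscreened
Coulomb field, but their difference is finite:
\begin{equation}
  \sigma_+-\sigma_-=-4\pi G\alpha\,f(w)\,,
\end{equation}
where (Appendix B)
\begin{eqnarray}
  f(w)&=&\int_0^1wx^2(1+x)(1-r)(1-2r)\,dr\label{fint}\\
   &=&\frac32+\frac2w+\frac1{2(1+w)}-\frac{3w+2}{w^2}\ln(1+w)\,.
   \qquad\label{f}
\end{eqnarray}
Thus $f\simeq w/3$ for small $w$, and $f\to3/2$ for large $w$.

\subsection{The rotation}

To satisfy hypothesis (b), include in the vertex a smooth real factor
$c_1(y)\,c_2(|k|^2/\Lambda^2)$, which then multiplies eq.~(\ref{psi}). Here
$0\le c_1\le1$ vanishes near $y=0$, while $c_2$ has compact support and equals one
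on $[0,1]$. The measure $\mu$ has no weight at zero.

In $\sigma_+-\sigma_-$ the contribution of $\psi_3$ cancels, and the factor $1/y$ is
multiplied by $1-x^2=y(1+x)$. The remaining $y$-integrand is bounded, and Lipschitz
in $\ln\nu$, uniformly in the cutoffs. The range of $y$ is at most $2\nu/m$, and
$c_2$ has no effect for $\nu<2\Lambda^2/m$. The cutoffs can therefore be removed
in the subtracted form (\ref{Ssub}), whose weight falls as $\nu^{-3}$. The
subtraction constant is $J=\frac12$ exactly.

With $w$ now denoting $2\omega/m$, the result is
\begin{equation}\label{Se}
  S(\omega)=\frac12+\frac{\alpha}{4\pi}\,{\rm Re}\bigl[B(w)+B(-w)\bigr]\,,
\end{equation}
where $B(b)=\int_0^\infty bf(s)\,ds/[s(s+b)]$, and $B(-w)$ is the boundary value on
either side of the cut. Appendix B shows that
\begin{eqnarray}\label{B}
  B(b)&=&\frac32\ln b-\frac52+\frac{\ln b}{2(1-b)}+\frac{2(1-\ln b)}{b}\nonumber\\
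   &&+\,\frac{3b-2}{b^2}\Bigl[\frac{\pi^2}6-{\rm Li}_2(1-b)\Bigr]\,.
\end{eqnarray}
The real part in eq.~(\ref{Se}) behaves as $5w^2/12$ for small $w$ and as $3\ln w-5$
for large $w$. Free electrons in this state have $N_5=-N$, so we obtain
eq.~(\ref{elimits}).

To interpret the logarithm, note that $\psi_1$ and $\psi_2$ have $L=-1$ and $L=+1$.
To logarithmic accuracy, then,
\begin{equation}
  L=-\frac{\alpha}{2\pi}\int_0^1(1+x)\,dx\;\ln\frac{\Lambda^2}{m^2}
   =-\frac{3\alpha}{4\pi}\ln\frac{\Lambda^2}{m^2}\,.
\end{equation}
The compensating growth of $\Sigma=\frac12-L$ is the familiar evolution of the
photon helicity in a polarized electron~\cite{AP}. Equation~(\ref{Se}) shows that
the wave measures $\Sigma$ at the resolution $\Lambda^2\sim2m\omega$. Both sides of
the sum rule diverge with the cutoff, at the same rate, because
$\sigma_+-\sigma_-$ tends to $-6\pi G\alpha$.

\section{Curved backgrounds}

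We now return to the setting of ref.~\cite{Helfer}: a formal high-frequency
expansion about an arbitrary classical solution. We allow gauge and scalar fields as
well as fermions, and do not expand in $G$. This gives an independent derivation of
both terms in eq.~(\ref{high}).

Let the wave fronts be level sets of $u$, with $l_\mu=\nabla_\mu u$ null. Let $s$ be
the affine parameter along $l^\mu$, and transport the transverse frame parallel
along the rays. All perturbations are taken to be at most of order $\omega^0$. At
order $\omega^2$ the field equations make the metric perturbation transverse and
trace-free, and the gauge perturbation transverse, up to gauge terms. Define $h$ as
before, and put
\begin{equation}
  a=\delta A_1-i\,\delta A_2\,,\qquad
  F=l^\mu(F_{\mu1}-iF_{\mu2})\,.
\end{equation}
At order $\omega$ the vacuum wave operators give $2{\cal D}\dot h$ and
$2{\cal D}\dot a$~\cite{Isaacson,Helfer}. Here the dot differentiates the rapid
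phase, and ${\cal D}=l\cdot\nabla+\frac12\nabla\cdot l$ is gauge covariant.

The other terms of this order have one derivative on a perturbation and coefficients
algebraic in the background fields, field strengths and scalar gradients. They can
be evaluated at a point as in flat space. There are four kinds.

(i) Derivatives of $\delta\psi$ and $\delta\phi$ contribute terms of the form
$l_{(\mu}w_{\nu)}$ or $g_{\mu\nu}$ to the stress--energy, and terms along $l_\mu$ to
the gauge current. None of these enters the equations for $h$ and $a$.

(ii) The spin connection contributes $-\frac i4(l\cdot j_5)\dot h$ to $\tau$, by
Appendix A.

(iii) The trace-free part of the gauge stress $-2F_{u(a}F_{|v|b)}$ contributes
$-F\dot a$ to $\tau$.

(iv) The first term of (\ref{YM}), with its indices contracted by
$\delta_{ab}-h_{ab}$, gives the source $\bar F\dot h$ for $2{\cal D}\dot a$.

Since $2{\cal D}\dot h=16\pi G\tau$, the transport equations are
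\begin{eqnarray}
  {\cal D}h&=&-2\pi iG\,(l\cdot j_5)\,h-8\pi G\,Fa\,,\label{trh}\\
  {\cal D}a&=&\tfrac12\bar F\,h\,.\label{tra}
\end{eqnarray}
The terms in $F$ are the known conversion between gravitational and gauge
waves~\cite{conv}. If $F$ vanishes along the ray, the rotation is $\pi GN_5$, with
no restriction on its size.

In general, remove the common focusing factor from $h$ and $a$, and use a gauge
frame parallel along the ray. If no gauge wave is incident, eliminating $a$ gives
\begin{equation}
  \frac{dh}{ds}=-2\pi iG\,(l\cdot j_5)\,h
   -4\pi G\int^sF(s)\bar F(s')\,h(s')\,ds'\,.
\end{equation}
To first order in the explicit factors of $G$,
\begin{equation}
  \frac{\Delta h}{h}=-2\pi iGN_5-4\pi iGN_{\rm g}
   -2\pi G\Bigl|\int F\,ds\Bigr|^2\,,
\end{equation}
where
\begin{equation}\label{Ng}
  N_{\rm g}={\rm Im}\iint_{s'<s}F(s)\bar F(s')\,ds\,ds'\,.
\end{equation}
This quantity is gauge invariant. In light-cone gauge,
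$F=\partial_v(A_1-iA_2)$, and with antisymmetric boundary conditions
eq.~(\ref{Ng}) equals $-\int(A_1\partial_vA_2-A_2\partial_vA_1)\,dv$. It is thus the
helicity column density found in eq.~(\ref{spin}), and we recover
eq.~(\ref{high}). The zero mode $\int F\,ds$ attenuates the two circular
polarizations equally and causes no rotation.

\section{Discussion}

The rotation by a chiral column density is one term in the high-frequency limit of
the law (\ref{main}). That limit also contains the helicity of gauge bosons, and it
is reached only when the wave is fast compared with the internal motions of the
matter. At lower frequencies those motions contribute a dispersion integral, whose
total weight is their orbital angular momentum.

This bears on the cosmological application in ref.~\cite{Helfer}, which uses the
high-frequency law for an isotropic chiral medium and the very long waves that
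affect the microwave background. For a bound isotropic body, we have seen that the
low-frequency rotation cancels. One should therefore not assume the high-frequency
law for waves slow compared with the collision rate of a plasma. I have not proved
the cancellation for an infinite expanding plasma, where the low-frequency and
large-volume limits would have to be interchanged.

The sum rule also has a bearing on the spin structure of hadrons. The orbital term
in the Jaffe--Manohar decomposition is defined in a particular gauge, while the left
side of eq.~(\ref{sumrule}) is built from total cross-sections. These are far too
small to measure, but they are spectral functions of the gauge-invariant stress
tensor at null momentum. The electron shows how the scale dependence of $L$ appears
in them at one loop. The corresponding matching in renormalized QCD remains to be
done.

\appendix

\section{The spinor terms}

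Let capital indices refer to a frame $e_I$ with dual coframe $\theta^I$. Take
$\{\gamma^I,\gamma^J\}=2\eta^{IJ}$ and $\nabla_I=e_I+\Gamma_I$, where
\begin{equation}
  \Gamma_I=\tfrac14\,g(e_J,\nabla_Ie_K)\,\gamma^J\gamma^K\,.
\end{equation}

\subsection{The Lagrangian and the spin density}

The connection enters the symmetrized Dirac Lagrangian as
$\frac i2\bar\psi\{\gamma^I,\Gamma_I\}\psi$. This depends only on its totally
antisymmetric part, which is proportional to $\eta_{IJ}\theta^I\wedge d\theta^J$.
For the frame (\ref{frame}), the forms $du$ and $dv$ are closed, and
$\theta^a=dX_a-K_{ab}X_b\,du$ satisfies
\begin{equation}
  \theta^a\wedge d\theta^a=-K_{ab}\,dX_a\wedge dX_b\wedge du\,.
\end{equation}
The term is thus linear in $K$ and vanishes for symmetric $K$. It is proportional to
$\bar\psi\gamma^1\gamma^2\gamma^u\psi$, so it contains only the unconstrained half
of $\psi$.

Rotations about $z$ act on the spinor components through $\frac12\varsigma$, where
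$\varsigma=i\gamma^1\gamma^2$. We have $\gamma^0\gamma^3=\gamma_5\varsigma$ and
$\varsigma^2=1$. The spin density on a wave front is therefore
\begin{eqnarray}
  s_{\rm f}&=&\tfrac12\bar\psi\gamma^u\varsigma\psi
   =\tfrac12\psi^\dagger(\varsigma-\gamma_5)\psi\nonumber\\
   &=&-\tfrac12\bar\psi\gamma^u\gamma_5\psi=-\tfrac12\,l\cdot j_5\,.
\end{eqnarray}

\subsection{The stress}

The connection term in the Dirac stress--energy is
$\frac i2\bar\psi\{\gamma_{(I},\Gamma_{J)}\}\psi$. For symmetric $K$ we have
$\nabla_be_u=K_{cb}e_c$, so $\Gamma_b=-\frac12K_{cb}\gamma^c\gamma^u$. Also
$\gamma_a=-\gamma^a$, and
$\{\gamma^a,\gamma^c\gamma^u\}=2\varepsilon_{ac}\gamma^1\gamma^2\gamma^u$ with
$\varepsilon_{12}=1$. The contribution to $T_{ab}$ is then
$s_{\rm f}\,\varepsilon_{ac}K_{cb}$, and that to $\tau$ is
\begin{equation}\label{taus}
  i\kappa\,s_{\rm f}=-\tfrac i4(l\cdot j_5)\,\dot h\,.
\end{equation}
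This agrees with the contact term in eq.~(\ref{virial2}), which was obtained from
the algebra alone.

The magnitude of (\ref{taus}) is half that in ref.~\cite{Helfer}. The difference
arises in the computation of $\delta_gT_{ab}$ in Appendix A of that paper. The
connection terms there have the prefactor $i/\sqrt2$ and combine into $i$ times the
dual connection. The coefficient of the dual should therefore be $-1/\sqrt2$, where
$-\sqrt2$ appears. The sense of rotation stated there is also opposite to ours. That
sign depends on which two-spinor is called right-handed, and I have fixed it by the
physical helicity.

The magnitude can be checked against Ma\~nes and Valle~\cite{MV}. For a Weyl gas of
net number density $n$, their eq.~(3.19) gives $|c_{\mathbb T}|=n/8$ on the light
cone. Their eq.~(4.4) then gives $|\tau|=n\omega|h|/4$, as in eq.~(\ref{taus}).

\section{Integrals}

In eq.~(\ref{fint}), $wx^2(1+x)$ is the $r$-derivative of
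$\frac32-x-\frac12x^2$, which vanishes at $r=0$. Integration by parts gives
\begin{equation}
  f(w)=\frac32-\int_0^1\bigl(x+\tfrac12x^2\bigr)(3-4r)\,dr\,.
\end{equation}
With $x=(1+wr)^{-1}$ this is elementary, and yields eq.~(\ref{f}).

Next, for $b>0$, split $b/[s(s+b)]$ into $1/s-1/(s+b)$. Then
\begin{equation}\label{Bsplit}
  B(b)=c+\frac32\ln b-\int_0^\infty\frac{f(s)-\frac32}{s+b}\,ds\,,
\end{equation}
with $c$ independent of $b$. Writing $\ell=\ln(1+s)$, we have
\begin{equation}
  f(s)-\frac32=\frac1{2(1+s)}-\frac{3\ell}{s}+\frac{2(s-\ell)}{s^2}\,.
\end{equation}
Put $\Phi(b)=\pi^2/6-{\rm Li}_2(1-b)$. The three integrals needed are
\begin{eqnarray}
  \int_0^\infty\frac{ds}{(1+s)(s+b)}&=&\frac{\ln b}{b-1}=\Phi'(b)\,,\\
  \int_0^\infty\frac{\ell\,ds}{s(s+b)}&=&\frac{\Phi(b)}{b}\,,\\
  \int_0^\infty\frac{(s-\ell)\,ds}{s^2(s+b)}
    &=&\frac{\ln b-1}{b}+\frac{\Phi(b)}{b^2}\,.
\end{eqnarray}
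For the second, multiply by $b$, differentiate in $b$ and integrate by parts to
reach the first. For the third, use partial fractions and
$\int_0^T(s-\ell)s^{-2}ds=\ln T-1+o(1)$.

Substitution in eq.~(\ref{Bsplit}) gives eq.~(\ref{B}) with $c$ in place of $-5/2$.
For $|b|<1$,
\begin{equation}
  \Phi(b)=\sum_{n\ge1}b^n\Bigl(\frac1{n^2}-\frac{\ln b}{n}\Bigr)\,.
\end{equation}
This shows that $B(b)\to c+5/2$ as $b\to0$. The defining integral tends to zero, so
$c=-5/2$. The same series gives
\begin{equation}
  B(b)=b\Bigl(\frac{19}{36}-\frac{\ln b}3\Bigr)+\frac5{24}b^2+O(b^3\ln b)\,.
\end{equation}
The odd powers cancel in ${\rm Re}[B(w)+B(-w)]$, leaving $5w^2/12$ at leading order.
For large $|b|$, all but the first two terms of eq.~(\ref{B}) tend to zero.

\end{document}
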